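\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage[a4paper,left=20mm,right=20mm,top=30mm,bottom=25mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Scrollar syzygies of projective varieties and their secant varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The geometric syzygy problem asks whether the linear syzygies of a projective variety are spanned by syzygies of the determinantal scrolls containing it. For each $p$, we prove this for the $p$-th syzygies of every projective variety in every sufficiently positive embedding. For smooth varieties, we give an effective bound that is linear in $p$, and we show that no sublinear bound is possible. We also solve the problem for the $k$-th secant variety of every smooth curve of genus $g$ and degree at least $2g+2k+1+p$, which extends a theorem of von Bothmer and Hulek from elliptic curves to all genera. Finally, we treat all secant varieties of smooth surfaces and the first secant varieties of all smooth varieties in sufficiently positive embeddings.
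\end{abstract}

\maketitle

\section{Introduction}

\noindent Consider a complex projective variety $X$ of dimension $n \geq 1$, embedded by the complete linear system of a very ample line bundle $L$:
$$
X \subseteq \mathbb{P}V = \mathbb{P}^r, \qquad V := H^0(X,L).
$$
For $k \geq 0$, the \emph{$k$-th secant variety} $\Sigma_k$ is the closure of the union of the linear spans of $k+1$ points of $X$, so that $\Sigma_0=X$. Its ideal $I(\Sigma_k) \subseteq S:=\operatorname{Sym} V$ has no nonzero elements of degree less than $k+2$. For $p \geq 1$, the space of \emph{$p$-th linear syzygies} of $\Sigma_k$ is
$$
K_{p,k+1}(\Sigma_k) := \operatorname{Tor}_p^S(S/I(\Sigma_k), \mathbb{C})_{p+k+1}.
$$

There is a classical way to produce such syzygies. Take a factorization $L=L_1 \otimes L_2$, independent sections $s_1, \ldots, s_{k+2}$ of $L_1$, and independent sections $u_1, \ldots, u_{p+k+1}$ of $L_2$. The matrix of linear forms
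\begin{equation}\label{eq:matrix}
\begin{pmatrix}
s_1u_1 & \cdots & s_1u_{p+k+1}\\
\vdots & & \vdots\\
s_{k+2}u_1 & \cdots & s_{k+2}u_{p+k+1}
\end{pmatrix}
\end{equation}
has rank at most one on $X$, hence at most $k+1$ on $\Sigma_k$. Its maximal minors define a scroll of codimension $p$ containing $\Sigma_k$, which is resolved by an Eagon--Northcott complex \cite{Eis}. The last term of this complex gives explicit elements of $K_{p,k+1}(\Sigma_k)$, the \emph{scrollar syzygies of type $(L_1,L_2)$}; see \eqref{eq:gamma} for the formula. When $k=0$, the scroll is a rational normal scroll, and these syzygies have the least possible rank $p+1$ (see \cite{vB, Kem21}). For $k=0$ and $p=1$, they are quadrics of rank at most four.

\medskip

The \emph{geometric syzygy problem} asks whether the scrollar syzygies span. For general canonical curves, this is a conjecture of Schreyer. It extends Green's theorem on quadrics of rank four \cite{GreenQ}, and it was proved by Kemeny \cite{Kem21}. Von Bothmer--Hulek \cite[Question 1.2]{vBH} raised the question for arbitrary varieties.\footnote{They also consider a wider class of geometric syzygies, namely all linear syzygies of the minors of the full multiplication matrix of $L_1$ and $L_2$. Spanning by scrollar syzygies is the stronger property.} They answered it affirmatively for elliptic normal curves and their secant varieties, and they observed that the answer is negative for K3 surfaces of Picard number one. It is also affirmative for the last linear syzygies of general curves of given nonmaximal gonality and large degree \cite{Kem20}.

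For positive embeddings of arbitrary varieties, the results known to us concern only $p=1$. Mumford \cite{Mum} showed that high Veronese re-embeddings are cut out by quadrics of rank at most four. Eisenbud--Koh--Stillman \cite{EKS} for curves, and Sidman--Smith \cite{SS} in general, showed that the ideal of a sufficiently positive embedding is generated by $2 \times 2$-minors. Our first theorem treats all $p$, with an effective bound.

\begin{thm}\label{thm:main1}
Assume that $X$ is smooth, and let $p \geq 1$. For $i=1,2$, let $L_i:=\omega_X \otimes H^{m_i} \otimes B_i$, where $H$ is very ample and $B_i$ is nef, and put $L:=L_1 \otimes L_2$. If
$$
m_1, m_2 \geq n+1+p,
$$
then $K_{p,1}(X)$ is spanned by scrollar syzygies of type $(L_1,L_2)$.
\end{thm}

In this range, $L$ satisfies property $N_p$ by Ein--Lazarsfeld \cite{EL}. Hence each of the first $p$ modules in the minimal free resolution of $I(X)$ has a basis of scrollar syzygies. The case $p=1$ is the effective theorem of Sidman--Smith \cite[Theorem 1.3]{SS}, with the same bound. For the $d$-th Veronese embedding of $\mathbb{P}^n$, Theorem \ref{thm:main1} applies when $p \leq d/2$. We show in Proposition \ref{prop:veronese} that scrollar syzygies do not span when $p=2d-1$ and $n,d \geq 2$. Thus linear growth in $p$ is necessary, although we do not determine the optimal constant.

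\medskip

We next turn to secant varieties. For a smooth curve of genus $g$ with $\deg L \geq 2g+2k+1+p$, Ein--Niu--Park \cite[Theorem 1.2]{ENP} proved that $\Sigma_k$ satisfies property $N_{k+2,p}$. This means that $I(\Sigma_k)$ is generated in degree $k+2$ and that its resolution is linear for the first $p$ steps. Our second theorem identifies these syzygies throughout the same range.

\begin{thm}\label{thm:main2}
Let $X=C$ be a smooth projective curve of genus $g$, and let $k \geq 0$ and $p \geq 1$. If
$$
\deg L \geq 2g+2k+1+p,
$$
then $K_{p,k+1}(\Sigma_k)$ is spanned by scrollar syzygies of type $(L_1, L \otimes L_1^{-1})$, where $L_1$ runs over the nonspecial line bundles of degree $g+k+1$.
\end{thm}

Here $h^0(C,L_1)=k+2$, so the scrolls come from complete linear series, as in \cite{vBH}. For $g=1$, the range is the whole linear strand, and we recover the theorem of von Bothmer--Hulek. Neither $C$ nor $L$ is assumed to be general.

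\medskip

In higher dimensions, linearity of the syzygies of secant varieties was studied by Choi--Lacini--Park--Sheridan \cite{CLPS}. Agostini--Park \cite[Theorem B]{AP} proved that $I(\Sigma_k)$ is generated by minors when $X$ is smooth, $L$ is sufficiently positive, and $n \leq 2$ or $k \leq 1$. Our last theorem passes from equations to all linear syzygies in each of these cases. For $k=0$, it allows arbitrary singularities.

\begin{thm}\label{thm:main3}
Let $k \geq 0$ and $p \geq 1$, and assume one of the following:
\begin{enumerate}
\item $k=0$.
\item $k=1$ and $X$ is smooth.
\item $n \leq 2$ and $X$ is smooth.
\end{enumerate}
Then there is an ample line bundle $L_0$ on $X$ such that $K_{p,k+1}(\Sigma_k)$ is spanned by scrollar syzygies whenever $L \otimes L_0^{-1}$ is nef.
\end{thm}

Following an idea that goes back to Green \cite{GreenII}, we regard syzygies as sections on a product of copies of $X$ that vanish along diagonals. Scrollar syzygies then become products of sections, and the problem becomes the surjectivity of a multiplication map. For Theorem \ref{thm:main1}, we factor this map into $p+1$ steps and control each step by the method of Ein--Lazarsfeld \cite{EL}. For Theorem \ref{thm:main2}, we vary the factorization over the Jacobian, as in \cite{vBH}, and apply an argument of Kempf \cite{Kempf} and Pareschi--Popa \cite{PP}. The point is that the required generic vanishing holds on the one isotypic component that contains the syzygies. Theorem \ref{thm:main3} reduces to a local statement about alternating functions, which for surfaces is a theorem of Haiman \cite{Hai}.

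\medskip

Section \ref{sec:prelim} translates the problem to products of $X$. Section \ref{sec:vanishing} contains the vanishing statements, and Section \ref{sec:proofs} derives the three theorems from them.

\section{Preliminaries}\label{sec:prelim}

\noindent This section fixes notation and gives two descriptions of scrollar syzygies. Varieties are integral and defined over $\mathbb{C}$. We refer to \cite{AN} for Koszul cohomology. Given $k \geq 0$ and $p \geq 1$, we always write
$$
c:=k+2 \quad\text{and}\quad N:=p+k+1=c+p-1.
$$

\subsection{Scrollar syzygies}\label{subsec:scrollar}
Since $I(\Sigma_k)_{c-1}=0$, the Koszul complex gives
$$
K_{p,k+1}(\Sigma_k)=\ker\big(\wedge^{p-1}V \otimes I(\Sigma_k)_c \xrightarrow{~\partial~} \wedge^{p-2}V \otimes S^{c+1}V\big).
$$
Let $L=L_1 \otimes L_2$. A \emph{scrollar syzygy of type $(L_1,L_2)$} is an element of the form
\begin{equation}\label{eq:gamma}
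\gamma(s;u):=\sum_{J \subseteq \{1,\ldots,N\},\ |J|=c} \sgn(J) \Big(\bigwedge_{j \notin J} s_1u_j\Big) \otimes \det(s_iu_j)_{1 \leq i \leq c,\ j \in J}
\end{equation}
with $s_1,\ldots,s_c \in H^0(X,L_1)$ and $u_1,\ldots,u_N \in H^0(X,L_2)$. Here $\sgn(J)$ is the sign of the shuffle that puts $J$ before its complement, and the determinants are the maximal minors of \eqref{eq:matrix}, computed in $S$. We have $\partial\gamma(s;u)=0$ because a determinant with a repeated row vanishes.

\medskip

For $k=0$, there is a second description. If $G$ is a globally generated vector bundle on $X$, let $M_G$ be the kernel of the evaluation map $H^0(X,G) \otimes \cO_X \to G$. Then $H^0(X,\wedge^pM_L \otimes L)$ is the space of Koszul cycles in $\wedge^pV \otimes V$, and the Koszul differential of $S$ gives an exact sequence
\begin{equation}\label{eq:cycles}
\wedge^{p+1}V \xrightarrow{~\partial~} H^0(X,\wedge^pM_L \otimes L) \xrightarrow{~\partial~} K_{p,1}(X) \longrightarrow 0.
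\end{equation}
The second map sends the \emph{scrollar cycle}
\begin{equation}\label{eq:z}
z(s,t;u):=\sum_{j=1}^{p+1}(-1)^{j-1}\, su_1 \wedge \cdots \wedge \widehat{su_j} \wedge \cdots \wedge su_{p+1} \otimes tu_j
\end{equation}
to $\pm\gamma(s,t;u)$.

\subsection{Syzygies as sections on products}
The symmetric group $\mathfrak{S}_N$ acts on $V^{\otimes N}=H^0(X^N,L^{\boxtimes N})$. We index its irreducible representations by partitions, with $(N)$ the trivial one, and denote isotypic components by subscripts. Put
$$
\rho:=(c,1^{p-1}) \quad\text{and}\quad \rho':=\rho \otimes \sgn=(p,1^{c-1}).
$$
Let $\Delta \subseteq X^N$ be the reduced union of the pairwise diagonals. We identify $\wedge^{p-1}V \otimes S^cV$ with the space of sections $f(x_1,\ldots,x_N)$ that are symmetric in $x_1,\ldots,x_c$ and alternating in $x_{c+1},\ldots,x_N$. The minor in \eqref{eq:gamma} then corresponds to the product of the two $c \times c$ determinants $\det(s_i(x_\ell))$ and $\det(u_j(x_\ell))_{j \in J}$. Laplace expansion therefore gives, up to a nonzero constant,
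\begin{equation}\label{eq:product}
\gamma(s;u)=\det\big(s_i(x_j)\big)_{1 \leq i,j \leq c} \cdot s_1(x_{c+1}) \cdots s_1(x_N) \cdot \det\big(u_i(x_j)\big)_{1 \leq i,j \leq N}.
\end{equation}

\begin{lem}\label{lem:diagonal}
We have $K_{p,k+1}(\Sigma_k) \subseteq H^0(X^N,\mathscr{I}_\Delta \otimes L^{\boxtimes N})_\rho$.
\end{lem}

\begin{proof}
Let $f \in K_{p,k+1}(\Sigma_k)$. The kernel of $\partial$ on $\wedge^{p-1}V \otimes S^cV$ is the Schur module of shape $\rho$, so $f$ is $\rho$-isotypic by Schur--Weyl duality. A form in $I(\Sigma_k)_c$ vanishes on the span of any $c-1$ points of $X$. Its polarization therefore vanishes at $(x_1,\ldots,x_c)$ when two of these points agree, and so does $f$. Also, $f$ vanishes when two of its alternating variables agree.

It remains to consider the mixed diagonals, which occur only if $p \geq 2$. The equation $\partial f=0$ reads
$$
\sum_{i=0}^{c} f(x_0,\ldots,\widehat{x_i},\ldots,x_c;\,x_i,x_{c+2},\ldots,x_N)=0.
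$$
Set $x_0=x_1$. The terms with $i \geq 2$ vanish, and we are left with $2f(x_1,\ldots,x_c;\,x_1,x_{c+2},\ldots,x_N)=0$.
\end{proof}

For a factorization $L=L_1 \otimes L_2$, let $\Pi(L_1,L_2)$ be the image of the multiplication map
$$
H^0(X,L_1)^{\otimes N} \otimes \wedge^NH^0(X,L_2) \longrightarrow H^0(X^N,L^{\boxtimes N}).
$$

\begin{lem}\label{lem:criterion}
Let $\Lambda$ be a set of factorizations of $L$. If $f \in K_{p,k+1}(\Sigma_k)$ lies in $\sum_{(L_1,L_2) \in \Lambda}\Pi(L_1,L_2)$, then $f$ is a linear combination of scrollar syzygies with types in $\Lambda$.
\end{lem}

\begin{proof}
Let $\varepsilon \in \mathbb{C}[\mathfrak{S}_N]$ be the product of three commuting idempotents: the central idempotent of $\rho$, the symmetrizer of the first $c$ letters, and the antisymmetrizer of the others. Let $\varepsilon'$ be its image under the automorphism $\tau \mapsto \sgn(\tau)\tau$. Then $\varepsilon f=f$. For $W:=H^0(X,L_1)$, we have
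$$
\varepsilon(w \cdot a)=\varepsilon'(w) \cdot a \quad\text{for $w \in W^{\otimes N}$ and $a \in \wedge^NH^0(X,L_2)$}.
$$
Now $\varepsilon'W^{\otimes N}$ is the Schur module of shape $(p,1^{c-1})$ in $\wedge^cW \otimes S^{p-1}W$. It is either zero or an irreducible $\operatorname{GL}(W)$-module, so it is spanned by the translates $(s_1 \wedge \cdots \wedge s_c) \otimes s_1^{p-1}$ of a highest weight vector. The lemma follows from \eqref{eq:product}.
\end{proof}

\subsection{Symmetric products of curves}\label{subsec:curves}
Let $C$ be a smooth projective curve of genus $g$, and let $\sigma \colon C^N \to C_N$ be the quotient by $\mathfrak{S}_N$. For a line bundle $A$ on $C$, let $A^{[N]}$ be the vector bundle on $C_N$ with fiber $H^0(A|_\xi)$ at $\xi$. Evaluation at the $N$ points gives an equivariant isomorphism
\begin{equation}\label{eq:det}
\sigma^*\det A^{[N]} \cong A^{\boxtimes N}(-\Delta) \otimes \sgn.
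\end{equation}

Put $P:=\Pic^{g-1+N}(C)$, and let $\mathcal{D} \subseteq C_N \times P$ be the pullback of the theta divisor $\Theta \subseteq \Pic^{g-1}(C)$ under $(\xi,A) \mapsto A(-\xi)$. Every fiber of $\mathcal{D}$ over $C_N$ is a translate of $\Theta$. Recall that $\Theta$ is the zero divisor of the canonical section of the inverse determinant of cohomology. The sequences $0 \to A(-\xi) \to A \to A|_\xi \to 0$ therefore give
$$
\cO(\mathcal{D})|_{C_N \times \{A\}} \cong \det A^{[N]} \quad\text{for all $A \in P$}.
$$
If $A$ is nonspecial, then $h^0(C,A)=N$, and the equation of $\mathcal{D}$ restricts to the determinant of $H^0(C,A) \otimes \cO_{C_N} \to A^{[N]}$. Its pullback to $C^N$ is $\det(u_i(x_j))$ for a basis $u_1,\ldots,u_N$ of $H^0(C,A)$. All of this includes the case $g=0$, where $P$ is a point and $\mathcal{D}$ is empty.

\section{Cohomology vanishing for kernel bundles and on products of curves}\label{sec:vanishing}

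\noindent We prove here the vanishing statements behind Theorems \ref{thm:main1} and \ref{thm:main2}, beginning with kernel bundles.

Let $X$ be smooth and let $H$ be very ample. Let $\mathcal{N}$ be the normal bundle of $X \subseteq \mathbb{P}:=\mathbb{P}H^0(X,H)$, and let $e$ be its rank. The bundle $E:=\mathcal{N} \otimes H^{-1}$ is globally generated, and
$$
D:=\det E=\omega_X \otimes H^{n+1}.
$$
For a finite, possibly empty, sequence $\mathbf{q}=(q_1,\ldots,q_t)$ of integers between $0$ and $e$, put
$$
E_{\mathbf{q}}:=\wedge^{e-q_1}E \otimes \cdots \otimes \wedge^{e-q_t}E \quad\text{and}\quad |\mathbf{q}|:=q_1+\cdots+q_t.
$$
The Le Potier--Sommese vanishing theorem (see \cite[Section 1]{EL} or \cite[Section 7.3]{Laz}) states that
\begin{equation}\label{eq:LPS}
H^i(X,\omega_X \otimes E_{\mathbf{q}} \otimes A)=0 \quad\text{for $A$ ample and $i>|\mathbf{q}|$}.
\end{equation}

We call a vector bundle $F$ on $X$ \emph{admissible} if
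$$
H^i(X,F \otimes \omega_X \otimes E_{\mathbf{q}} \otimes H^m \otimes B)=0
$$
for all $\mathbf{q}$, all nef line bundles $B$, and all integers $i>|\mathbf{q}|$ and $m \geq n+1-i$. We call $F$ \emph{good} if $F \otimes F'$ is admissible for every admissible $F'$. The bundle $\cO_X$ is admissible by \eqref{eq:LPS}, since $i \leq n$ forces $m \geq 1$. Hence good bundles are admissible. It follows from the definition that nef line bundles are good, and that tensor products and direct summands of good bundles are good. In particular, symmetric and exterior powers of good bundles are good.

The following proposition extends the argument of \cite{EL} to kernel bundles of vector bundles, in a form that can be iterated.

\begin{prop}\label{prop:good}
Let $F$ be a good vector bundle, and let $G:=F \otimes D$. Then $G$ is $0$-regular with respect to $H$, and $M_G \otimes H$ is good.
\end{prop}

\begin{proof}
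As $F$ is admissible, $H^i(X,G \otimes H^{-i})=0$ for $i>0$. Thus $G$ is $0$-regular, and as a sheaf on $\mathbb{P}$ it has a linear resolution
$$
\cdots \longrightarrow V_2 \otimes \cO_{\mathbb{P}}(-2) \longrightarrow V_1 \otimes \cO_{\mathbb{P}}(-1) \longrightarrow V_0 \otimes \cO_{\mathbb{P}} \longrightarrow G \longrightarrow 0
$$
with $V_0=H^0(X,G)$ (see \cite[Section 1.8]{Laz}). Restricting to $X$, we get a complex with terms $V_j \otimes H^{-j}$. Denote its boundaries, cycles, and homology in degree $j$ by $\mathcal{B}_j$, $\mathcal{Z}_j$, and $\mathcal{H}_j$. Then $\mathcal{B}_0=M_G$, and
$$
\mathcal{H}_j=\mathcal{T}or_j^{\cO_{\mathbb{P}}}(G,\cO_X) \cong G \otimes \wedge^j\mathcal{N}^\vee \cong F \otimes \wedge^{e-j}E \otimes H^{-j},
$$
which is zero for $j>e$.

Fix an admissible bundle $F'$, a sequence $\mathbf{q}$, a nef line bundle $B$, and integers $i>|\mathbf{q}|$ and $m \geq n+1-i$. Put $T:=F' \otimes \omega_X \otimes E_{\mathbf{q}} \otimes H^{m+1} \otimes B$. We claim that
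$$
H^{i+j}(X,\mathcal{B}_j \otimes T)=0 \quad\text{for all $j \geq 0$}.
$$
The case $j=0$ says that $M_G \otimes H$ is good. The claim is trivial for $i+j>n$, and we argue by descending induction on $j$. In view of the exact sequences
$$
0 \to \mathcal{Z}_{j+1} \to V_{j+1} \otimes H^{-j-1} \to \mathcal{B}_j \to 0 \quad\text{and}\quad 0 \to \mathcal{B}_{j+1} \to \mathcal{Z}_{j+1} \to \mathcal{H}_{j+1} \to 0,
$$
we need the vanishing of
$$
H^{i+j}(X,H^{-j-1} \otimes T), \qquad H^{i+j+1}(X,\mathcal{B}_{j+1} \otimes T), \qquad H^{i+j+1}(X,\mathcal{H}_{j+1} \otimes T).
$$
The first group vanishes because $F'$ is admissible and $m-j \geq n+1-(i+j)$. The second vanishes by induction. If $j+1 \leq e$, the third is
$$
H^{i+j+1}(X,F \otimes F' \otimes \omega_X \otimes E_{(\mathbf{q},j+1)} \otimes H^{m-j} \otimes B).
$$
It vanishes because $F \otimes F'$ is admissible and $i+j+1>|\mathbf{q}|+j+1$.
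\end{proof}

\begin{prop}\label{prop:kernel}
Let $L_1$, $L_2$, and $L$ be as in Theorem \ref{thm:main1}. These line bundles are globally generated, and with $G_j:=S^jM_{L_1} \otimes L_2$ the following hold:
\begin{enumerate}
\item For $1 \leq j \leq p$, the bundle $G_j$ is globally generated, and $H^1(X,G_j)=0$.
\item For $1 \leq j \leq p$, we have $H^1(X,M_{L_2}^{\otimes(j-1)} \otimes M_{G_j} \otimes M_L^{\otimes(p-j)} \otimes L)=0$.
\item We have $H^1(X,\wedge^{p+1}M_{L_2} \otimes L_1)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Each $L_i$ is the tensor product of $D$ with a nef line bundle. It is thus $0$-regular and globally generated. Hence $L$ is also the tensor product of $D$ with a nef line bundle. By Proposition \ref{prop:good}, the bundles $M_{L_1} \otimes H$, $M_{L_2} \otimes H$, and $M_L \otimes H$ are good. Since $m_2 \geq n+1+j$, we can write
$$
G_j=\underbrace{S^j(M_{L_1} \otimes H) \otimes H^{m_2-n-1-j} \otimes B_2}_{\text{good}} \otimes D.
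$$
A second application of Proposition \ref{prop:good} shows that $G_j$ is $0$-regular, which gives $(1)$, and that $M_{G_j} \otimes H$ is good. The bundles in $(2)$ and $(3)$ therefore have the form
$$
F \otimes \omega_X \otimes H^{m_1-p} \otimes (B_1 \otimes L_2) \quad\text{and}\quad F' \otimes \omega_X \otimes H^{m_1-p-1} \otimes B_1
$$
with $F$ and $F'$ good. As $m_1-p-1 \geq n$, admissibility for $i=1$ and $\mathbf{q}$ empty gives $(2)$ and $(3)$.
\end{proof}

We now turn to curves. In what follows, the empty set has infinite codimension.

\begin{prop}\label{prop:generic}
Let $C$ be a smooth projective curve of genus $g$. For integers $d$ and $j>0$, the locus
$$
\{A \in \Pic^d(C) \mid H^j(C^N,A^{\boxtimes N})_{\rho'} \neq 0\}
$$
has codimension greater than $j+d-(g+c-1)$.
\end{prop}

\begin{proof}
Let $A$ be in this locus, and put $b:=h^1(C,A)$. By the K\"unneth formula,
$$
H^j(C^N,A^{\boxtimes N})=\operatorname{Ind}_{\mathfrak{S}_{N-j} \times \mathfrak{S}_j}^{\mathfrak{S}_N}\Big(H^0(C,A)^{\otimes(N-j)} \boxtimes \big(H^1(C,A)^{\otimes j} \otimes \sgn\big)\Big).
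$$
Every constituent of $H^1(C,A)^{\otimes j} \otimes \sgn$ has a Young diagram with at most $b$ columns. By Frobenius reciprocity and the branching rule, the hook $\rho'=(p,1^{c-1})$ contains such a diagram with $j$ boxes. Hence
$$
b \geq 1 \quad\text{and}\quad j \leq b+c-1.
$$
The fiber of the Abel--Jacobi map $C_{2g-2-d} \to \Pic^{2g-2-d}(C)$ over $\omega_C \otimes A^{-1}$ has dimension $b-1$. So the line bundles of degree $d$ with $h^1=b$ form a set of dimension at most $2g-1-d-b$. Its codimension is at least $d-g+1+b \geq j+d-g-c+2$.
\end{proof}

The next proposition is a variant of the multiplication theorems of Kempf \cite{Kempf} and Pareschi--Popa \cite[Theorem 2.5]{PP}. Our bundle does not live on the abelian variety, so we give the proof.

\begin{prop}\label{prop:theta}
Let $Y$ be a smooth projective variety, and let $P$ be an abelian variety of dimension $g$. Let $\mathcal{D} \subseteq Y \times P$ be an effective divisor whose fiber over each point of $Y$ is a principal theta divisor on $P$. For a vector bundle $\cE$ on $Y$, put
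$$
\cE_a:=\cE \otimes \cO(-\mathcal{D})|_{Y \times \{a\}} \quad\text{and}\quad Z^j:=\{a \in P \mid H^j(Y,\cE_a) \neq 0\}.
$$
\begin{enumerate}
\item Let $i>0$. If $\codim Z^j>j-i$ for all $j>0$, then $H^i(Y,\cE)=0$.
\item Let $U \subseteq P$ be a dense open set. If $\codim Z^j>j$ for all $j>0$, then $H^0(Y,\cE)$ is spanned by the images of the maps $H^0(Y,\cE_a) \to H^0(Y,\cE)$ for $a \in U$.
\end{enumerate}
\end{prop}

\begin{proof}
For a principal theta divisor $\Theta$, the line bundle $\cO_P(-\Theta)$ has cohomology only in degree $g$. The map $H^g(\cO_P(-\Theta)) \to H^g(\cO_P)$ is an isomorphism, being dual to $H^0(\cO_P) \to H^0(\cO_P(\Theta))$. Put $\mathcal{F}:=\pr_1^*\cE(-\mathcal{D})$. By base change and the Leray spectral sequence for $\pr_1$, the composition
\begin{equation}\label{eq:leray}
H^{g+i}(Y \times P,\mathcal{F}) \longrightarrow H^{g+i}(Y \times P,\pr_1^*\cE) \longrightarrow H^i(Y,\cE) \otimes H^g(P,\cO_P)
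\end{equation}
is an isomorphism for every $i$. Here the second map is the K\"unneth projection. By base change, the sheaf $\mathcal{R}^j:=R^j\pr_{2,*}\mathcal{F}$ is supported on $Z^j$.

\medskip

\noindent $(1)$ For every $j \geq 0$, the support of $\mathcal{R}^j$ is empty or has dimension less than $g+i-j$. Thus $H^{g+i-j}(P,\mathcal{R}^j)=0$ for all $j$, and the left-hand side of \eqref{eq:leray} vanishes.

\medskip

\noindent $(2)$ Let $\varphi \colon H^0(Y,\cE) \to \mathbb{C}$ be a linear form that vanishes on all the images. In the derived category of $P$, consider the composition
$$
\psi \colon R\pr_{2,*}\mathcal{F} \longrightarrow R\pr_{2,*}\pr_1^*\cE=\bigoplus_j H^j(Y,\cE) \otimes \cO_P[-j] \longrightarrow H^0(Y,\cE) \otimes \cO_P \xrightarrow{~\varphi~} \cO_P.
$$
At $a \in U$, the fiber of the induced map $\mathcal{R}^0 \to \cO_P$ factors through $H^0(Y,\cE_a) \to H^0(Y,\cE) \to \mathbb{C}$, so it is zero. Hence $\mathcal{R}^0 \to \cO_P$ is zero, and $\psi$ factors through the truncation $\tau_{>0}R\pr_{2,*}\mathcal{F}$. This truncation is an iterated extension of the complexes $\mathcal{R}^j[-j]$ with $j>0$. Since $P$ is smooth and the support of $\mathcal{R}^j$ has codimension greater than $j$,
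$$
\operatorname{Hom}(\mathcal{R}^j[-j],\cO_P)=\operatorname{Ext}^j(\mathcal{R}^j,\cO_P)=0.
$$
Therefore $\psi=0$. But $H^g(\psi)$ is the isomorphism \eqref{eq:leray} for $i=0$ followed by $\varphi \otimes \operatorname{id}$. Hence $\varphi=0$.
\end{proof}

\section{Generation by scrollar syzygies}\label{sec:proofs}

\noindent We now prove the three theorems of the introduction, keeping the notation $c=k+2$ and $N=p+k+1$.

\subsection{Proof of Theorem \ref{thm:main1}}
Put $W:=H^0(X,L_1)$. Multiplication by a section $s \in W$ maps $H^0(X,L_2)$ to $V$, and it induces a map $\mu_s \colon M_{L_2} \to M_L$. In a scrollar cycle, the same section $s$ multiplies all $p$ wedge factors. We handle this constraint by distributing $s^p$ over the factors one at a time, in the spirit of McKay's factorization of the Foulkes--Howe map \cite{McKay}.

\begin{lem}\label{lem:polarization}
The space $H^0(X,\wedge^pM_L \otimes L)$ is spanned by the images of the maps
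$$
\wedge^p\mu_s \colon H^0(X,\wedge^pM_{L_2} \otimes L) \longrightarrow H^0(X,\wedge^pM_L \otimes L), \qquad s \in W.
$$
\end{lem}

\begin{proof}
For $1 \leq j \leq p$, the evaluation map of $L_1$ gives an exact sequence
$$
0 \longrightarrow S^jM_{L_1} \longrightarrow S^jW \otimes \cO_X \longrightarrow S^{j-1}W \otimes L_1 \longrightarrow 0,
$$
in which $s^j$ maps to $s^{j-1} \otimes s$. After tensoring with $L_2$, it becomes
$$
0 \longrightarrow G_j \longrightarrow S^jW \otimes L_2 \longrightarrow S^{j-1}W \otimes L \longrightarrow 0.
$$
By Proposition \ref{prop:kernel} $(1)$, the three bundles are globally generated, and the sequence is exact on global sections. The snake lemma for the evaluation maps gives an exact sequence
$$
0 \longrightarrow M_{G_j} \longrightarrow S^jW \otimes M_{L_2} \longrightarrow S^{j-1}W \otimes M_L \longrightarrow 0,
$$
in which $s^j \otimes v$ maps to $s^{j-1} \otimes \mu_s(v)$. Tensor it with $M_{L_2}^{\otimes(j-1)}$ on the left and with $M_L^{\otimes(p-j)} \otimes L$ on the right. By Proposition \ref{prop:kernel} $(2)$, we obtain a surjection
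$$
S^jW \otimes H^0(X,M_{L_2}^{\otimes j} \otimes M_L^{\otimes(p-j)} \otimes L) \longrightarrow S^{j-1}W \otimes H^0(X,M_{L_2}^{\otimes(j-1)} \otimes M_L^{\otimes(p-j+1)} \otimes L).
$$
The composition of these maps for $j=p,\ldots,1$ is a surjection
$$
S^pW \otimes H^0(X,M_{L_2}^{\otimes p} \otimes L) \longrightarrow H^0(X,M_L^{\otimes p} \otimes L), \qquad s^p \otimes v \longmapsto \mu_s^{\otimes p}(v).
$$
The powers $s^p$ span $S^pW$. The projections from tensor powers to exterior powers split and commute with $\mu_s$, so the lemma follows.
\end{proof}

Now consider the exact sequence
$$
0 \longrightarrow \wedge^{p+1}M_{L_2} \otimes L_1 \longrightarrow \wedge^{p+1}H^0(X,L_2) \otimes L_1 \longrightarrow \wedge^pM_{L_2} \otimes L \longrightarrow 0.
$$
By Proposition \ref{prop:kernel} $(3)$, the space $H^0(X,\wedge^pM_{L_2} \otimes L)$ is spanned by the elements
$$
\sum_{j=1}^{p+1}(-1)^{j-1}\,u_1 \wedge \cdots \wedge \widehat{u_j} \wedge \cdots \wedge u_{p+1} \otimes tu_j
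$$
with $t \in W$ and $u_j \in H^0(X,L_2)$. The map $\wedge^p\mu_s$ sends this element to the scrollar cycle $z(s,t;u)$ of \eqref{eq:z}. Theorem \ref{thm:main1} follows from Lemma \ref{lem:polarization} and \eqref{eq:cycles}. \qed

\begin{rem}
The bound on $m_2$ cannot be lowered. For $(X,H)=(\mathbb{P}^1,\cO(1))$, $B_2$ trivial, and $m_2=n+p$, we have $h^0(X,L_2)=p$. Then all scrollar syzygies of type $(L_1,L_2)$ vanish, whereas $K_{p,1}(X) \neq 0$ for large $m_1$.
\end{rem}

Even if all factorizations are allowed, the positivity of $L$ has to grow linearly with $p$.

\begin{prop}\label{prop:veronese}
Let $(X,L)=(\mathbb{P}^n,\cO(d))$ with $n,d \geq 2$, and let $p=2d-1$. Then $K_{p,1}(X)$ is not spanned by scrollar syzygies.
\end{prop}

\begin{proof}
Suppose first that $n=2$. We grade the Koszul algebra $\wedge V \otimes \mathbb{C}[y_0,y_1,y_2]$ by the total degree in $y_2$, which we call the weight. There are $d+(d-1)=p$ monomials $v_1,\ldots,v_p$ of degree $d-1$ and weight at most one. The elements
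$$
\alpha:=y_1^d \otimes y_2-y_1^{d-1}y_2 \otimes y_1 \quad\text{and}\quad \beta:=\sum_{j=1}^p(-1)^{j-1}\,y_0v_1 \wedge \cdots \wedge \widehat{y_0v_j} \wedge \cdots \wedge y_0v_p \otimes v_j
$$
are cycles of weights $1$ and $d-1$. Their product $\alpha\beta \in \wedge^pV \otimes V$ is a cycle of weight $d$. It is a signed sum of $2p$ distinct monomial tensors, all of whose wedge factors have weight at most one.

We claim that $\alpha\beta$ is not a boundary. Choose $v_j$ of weight one. Then $\alpha\beta$ has a term whose last factor is the monomial $y_2v_j$, of weight two. If $\alpha\beta=\partial\eta$ with $\eta \in \wedge^{p+1}V$, then $\eta$ involves a wedge of monomials with $y_2v_j$ as a factor. The boundaries of distinct wedges of monomials have no terms in common. So $\partial\eta$ has a term with $y_2v_j$ among its wedge factors, which is a contradiction.

Now consider a scrollar cycle $z(s,t;u)$ of type $(\cO(a),\cO(d-a))$. If $a=0$, it is a boundary. Suppose that $a \geq 1$. Among the monomials of degree $d-a$, at most $d$ have weight zero, and at most $2d-1$ have weight at most one. A nonzero wedge of $2d$ such monomials therefore has weight at least $d+1$. As $z(s,t;u)$ depends linearly on $u_1 \wedge \cdots \wedge u_{2d}$, all its terms have weight at least $d+1$. Comparing components of weight $d$, we see that $\alpha\beta$ is not a sum of scrollar cycles and boundaries. By \eqref{eq:cycles}, this proves the case $n=2$.

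For $n>2$, the element $\alpha\beta$ is still a cycle. Setting $y_3=\cdots=y_n=0$ fixes it and preserves both boundaries and scrollar cycles. The assertion thus follows from the case $n=2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main2}}
We use the notation of Subsection \ref{subsec:curves}, and we put
$$
d_0:=2g+2k+1+p=(g+c-1)+(g-1+N).
$$
For any line bundle $L$ on $C$, consider the vector bundle
$$
\cE(L):=\big(\sigma_*(L^{\boxtimes N}(-\Delta))\big)_\rho
$$
on $C_N$. Let $\Pi(L)$ be the sum of the spaces $\Pi(L_1,L \otimes L_1^{-1})$ over all nonspecial line bundles $L_1$ of degree $g+c-1$.

\begin{lem}\label{lem:curves}
The following hold:
\begin{enumerate}
\item If $i>0$ and $\deg L \geq d_0-i$, then $H^i(C_N,\cE(L))=0$.
\item If $\deg L \geq d_0$, then $H^0(C_N,\cE(L)) \subseteq \Pi(L)$.
\end{enumerate}
\end{lem}

\begin{proof}
We apply Proposition \ref{prop:theta} to $\cE(L)$ and the divisor $\mathcal{D} \subseteq C_N \times P$, after choosing an origin in $P$. For $A \in P$, the projection formula and \eqref{eq:det} give
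$$
H^j(C_N,\cE(L)_A)=H^j\big(C^N,(L \otimes A^{-1})^{\boxtimes N}\big)_{\rho'}.
$$
The line bundle $L \otimes A^{-1}$ has degree $g+c-1+\deg L-d_0$. Proposition \ref{prop:generic} thus gives
\begin{equation}\label{eq:codim}
\codim Z^j>j+\deg L-d_0 \quad\text{for all $j>0$}.
\end{equation}
Together with Proposition \ref{prop:theta} $(1)$, this proves $(1)$.

\medskip

We prove $(2)$ by induction on $\deg L$. Suppose that $\deg L=d_0$. Let $U \subseteq P$ be the set of those $A$ for which $A$ and $L \otimes A^{-1}$ are both nonspecial. Both degrees exceed $g-1$, so $U$ is dense and open. For $A \in U$, the map $H^0(\cE(L)_A) \to H^0(\cE(L))$ is multiplication by a generator of $\wedge^NH^0(C,A)$. Its image therefore lies in $\Pi(L \otimes A^{-1},A) \subseteq \Pi(L)$. By \eqref{eq:codim} and Proposition \ref{prop:theta} $(2)$, these images span $H^0(\cE(L))$.

Suppose next that $\deg L>d_0$, and choose distinct points $z_0,\ldots,z_N \in C$. The divisors $z_j+C_{N-1}$ on $C_N$ have no common point, so their Koszul complex is exact. Tensoring it with $\cE(L)$, we get an exact sequence
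$$
\cdots \longrightarrow \bigoplus_{j<j'}\cE\big(L(-z_j-z_{j'})\big) \longrightarrow \bigoplus_j\cE\big(L(-z_j)\big) \longrightarrow \cE(L) \longrightarrow 0.
$$
For $i>0$, the term with $i+1$ points removed involves line bundles of degree at least $d_0-i$. Its $i$-th cohomology vanishes by $(1)$. Hence
$$
\bigoplus_jH^0\big(C_N,\cE(L(-z_j))\big) \longrightarrow H^0(C_N,\cE(L))
$$
is surjective. By induction, the $j$-th summand lies in $\Pi(L(-z_j))$. This space is contained in $\Pi(L)$ because $H^0(C,L \otimes L_1^{-1}(-z_j)) \subseteq H^0(C,L \otimes L_1^{-1})$.
\end{proof}

If $\deg L \geq d_0$, then Lemmas \ref{lem:diagonal} and \ref{lem:curves} give
$$
K_{p,k+1}(\Sigma_k) \subseteq H^0(C_N,\cE(L)) \subseteq \Pi(L).
$$
Since $g+c-1=g+k+1$, Theorem \ref{thm:main2} follows from Lemma \ref{lem:criterion}. \qed

\subsection{Proof of Theorem \ref{thm:main3}}
Let $\sigma \colon X^N \to X^{(N)}$ be the quotient by $\mathfrak{S}_N$, and let $\mathcal{A}:=(\sigma_*\cO_{X^N})_{\sgn}$ be the sheaf of alternating functions. The image $\mathscr{J}$ of $\sigma^*\mathcal{A} \to \cO_{X^N}$ is an $\mathfrak{S}_N$-stable ideal contained in $\mathscr{I}_\Delta$. For an affine open set $U=\operatorname{Spec}R \subseteq X$, its restriction to $U^N$ is generated by the determinants $\det(r_i(x_j))$ with $r_1,\ldots,r_N \in R$.

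\begin{lem}\label{lem:local}
In each of the three cases of Theorem \ref{thm:main3}, every line bundle $L$ on $X$ satisfies
$$
H^0(X^N,\mathscr{I}_\Delta \otimes L^{\boxtimes N})_\rho \subseteq H^0(X^N,\mathscr{J} \otimes L^{\boxtimes N}).
$$
\end{lem}

\begin{proof}
Suppose first that $X$ is smooth and $n \leq 2$. We show that $\mathscr{J}=\mathscr{I}_\Delta$. The ideal of the reduced union of the pairwise diagonals in $(\mathbb{A}^n)^N$ is generated by alternating polynomials. For $n=1$ the Vandermonde determinant generates it, and for $n=2$ this is Haiman's theorem \cite[Corollary 3.8.3]{Hai}. Given $x=(x_1,\ldots,x_N) \in X^N$, choose an open set $U$ containing all $x_i$ and an \'etale map $\phi \colon U \to \mathbb{A}^n$ that is injective on the set $\{x_1,\ldots,x_N\}$. Near $x$, the scheme $\Delta$ is the inverse image under $\phi^N$ of the union of the diagonals. So $\mathscr{I}_\Delta$ is generated at $x$ by alternating functions.

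\medskip

Now suppose that $k \leq 1$. The partition $\rho$ has $p$ rows, so its restriction to $\mathfrak{S}_p$ contains the sign representation. Hence the left-hand side is generated, as an $\mathfrak{S}_N$-module, by sections $f$ that are alternating in the last $p$ variables. It suffices to treat such a section.

The sets $U^N$, with $U=\operatorname{Spec}R$ affine and $L|_U$ trivial, cover $X^N$. On one of them we have
$$
f \in T \otimes \wedge^pR, \quad\text{where } T:=R^{\otimes(k+1)}
$$
and all products are taken over $\mathbb{C}$. For $1 \leq i \leq k+1$, let $\partial_i$ be the $T$-linear Koszul differential on $T \otimes \wedge R$ with $\partial_i(r)=r(x_i)$ for $r \in R$. Since $f$ vanishes on $\Delta$, we have $\partial_if=0$. By Laplace expansion,
$$
\partial_1 \cdots \partial_{k+1}(r_1 \wedge \cdots \wedge r_N)=\pm\det(r_i(x_j)).
$$
So it is enough to show that $f$ lies in the image of $\partial_1 \cdots \partial_{k+1}$. Write $\mathbf{1}$ for the unit of $R$, regarded as an element of $\wedge^1R$. Then
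$$
f=\partial_1(\mathbf{1} \wedge f),
$$
and this settles the case $k=0$.

\medskip

Finally, let $k=1$ and let $X$ be smooth. Let $I \subseteq T$ be the ideal of the diagonal. Then $\delta:=\partial_2-\partial_1$ is the Koszul differential associated with a surjection $T \otimes R \to I$. The element $f$ is a $\delta$-cycle, and its coefficients lie in $I$ because $f$ vanishes for $x_1=x_2$.

We claim that $f$ is a $\delta$-boundary. This can be checked after localizing at each maximal ideal $\mathfrak{m}$ of $T$. If $I \not\subseteq \mathfrak{m}$, the localized complex is exact. Otherwise, by smoothness, the free module $T_{\mathfrak{m}} \otimes R$ is a direct sum $F' \oplus F''$ of free modules, where $\delta$ maps a basis of $F'$ to a regular sequence generating $I_{\mathfrak{m}}$ and $\delta(F'')=0$. The homology of the localized complex is then $\wedge F'' \otimes T_{\mathfrak{m}}/I_{\mathfrak{m}}$, and the class of a cycle is its component in $\wedge F''$ modulo $I_{\mathfrak{m}}$. The class of $f$ is therefore zero, which proves the claim.

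Write $f=\delta h$. Since $\delta(\mathbf{1})=0$ and $\partial_1^2=0$, we obtain
\[
f=\partial_1(\mathbf{1} \wedge \delta h)=-\partial_1\delta(\mathbf{1} \wedge h)=-\partial_1\partial_2(\mathbf{1} \wedge h). \qedhere
\]
\end{proof}

Fix a very ample line bundle $H$ on $X$. The line bundle $H^{\boxtimes N}$ descends to an ample line bundle $H^{(N)}$ on $X^{(N)}$. Choose $a>0$ such that $\mathcal{A} \otimes (H^{(N)})^a$ is globally generated, and put $L_2:=H^a$. The space of global sections of this sheaf is $\wedge^NH^0(X,L_2)$. Pulling back to $X^N$, we get an exact sequence
$$
0 \longrightarrow \mathcal{K} \longrightarrow \wedge^NH^0(X,L_2) \otimes \cO_{X^N} \longrightarrow \mathscr{J} \otimes L_2^{\boxtimes N} \longrightarrow 0
$$
for some coherent sheaf $\mathcal{K}$. By Fujita's vanishing theorem \cite[Theorem 1.4.35]{Laz}, there is $b>0$ such that, for every nef line bundle $B$ on $X$, the line bundle $L_1:=H^b \otimes B$ is $0$-regular with respect to $H$ and
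$$
H^1(X^N,\mathcal{K} \otimes L_1^{\boxtimes N})=0.
$$

Put $L_0:=H^{a+b}$. If $L \otimes L_0^{-1}$ is nef, then $L=L_1 \otimes L_2$ with $L_1$ as above. Thus $L$ is very ample, and
$$
H^0(X^N,\mathscr{J} \otimes L^{\boxtimes N})=\Pi(L_1,L_2).
$$
By Lemmas \ref{lem:diagonal} and \ref{lem:local}, this space contains $K_{p,k+1}(\Sigma_k)$. Theorem \ref{thm:main3} follows from Lemma \ref{lem:criterion}. \qed

\end{document}
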